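# POINTS OF LOW DEGREE ON PLANE CURVES AND THE CAYLEY–BACHARACH CONDITION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives a short proof of two theorems of Debarre and Klassen ([DK]) on algebraic points of smooth plane curves. Apart from Faltings' theorem, on which the earlier proofs also rest, it needs only the adjunction formula, Bézout's theorem and one application of Riemann–Roch.

Fix a number field $K$ and a smooth curve $C\subset\mathbf P^2$ of degree $d$ defined over $K$. The degree of a point $p\in C(\overline K)$ is $[K(p):K]$.

**Theorem 1.** *For $d\ge 7$, the points of $C$ of degree at most $d-2$ are finite in number.*

If $C$ has a $K$-point, the lines through it supply infinitely many points of degree at most $d-1$. There are essentially no others:

**Theorem 2.** *Let $d\ge 8$. With finitely many exceptions, a point of $C$ of degree at most $d-1$ has degree exactly $d-1$, and its conjugates, together with a $K$-point of $C$, make up the intersection of $C$ with a line defined over $K$.*

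For arbitrary $K$, neither bound on $d$ can be lowered (§6). The paper [DK] also mentions variants for smaller $d$, under extra hypotheses on maps from $C$ to elliptic curves. We do not treat those variants.

The earlier proofs show that the variety $W_e$ of effective divisor classes of degree $e$ contains no translate of a non-zero abelian variety. To do so, they describe the pencils of degree $2e$ on $C$. In [DK] this description comes from a theorem of Coppens and Kato ([CK]), and is followed by a case analysis based on [A]. Smith and Vogt ([SV]) use Bogomolov's inequality and a descent on $e$ instead, and reach the wider range $e<d^2/9$. The extensions to singular plane curves in [G] and [C+] build on [CK] and [SV].

We work directly with Galois orbits, which are automatically reduced and pairwise disjoint. Given infinitely many orbits of the same small degree, Faltings' theorem lets us assume that the union $X\cup Y$ of any two satisfies a Cayley–Bacharach condition. A count of points then puts $X$ on a conic. Now keep $X$ and its conic fixed, and let $Y$ vary. Almost every $Y$ misses the conic, so it satisfies a Cayley–Bacharach condition by itself, and this forces it onto a line. No classification of pencils is needed, not even Noether's theorem on the gonality of $C$, and there is no descent.

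The idea of adding two divisors whose classes lie in the same abelian translate is due to Abramovich and Harris ([AH], lemma 1). It is applied to Galois orbits in [KV], §2. The remark that an orbit which moves has no base points can be found in [G], §3. The facts on finite sets in §4 are also known, and are credited and proved there. Our contribution is the way these ingredients are combined, in particular the removal of a fixed conic in §5.

## 2. Notation

Points, curves and linear systems are taken over $\overline K$. A conic is the zero set of any non-zero quadratic form. We write $W_e\subset \mathrm{Pic}^e(C)$ for the variety of classes of effective divisors of degree $e$. A divisor $D$ *moves* if $\dim|D|\ge1$.

An *orbit* of degree $e$ is the set of conjugates over $K$ of a point of $C$ of degree $e$. We also regard it as a reduced divisor. Distinct orbits are disjoint, so a plane curve of degree less than $d$ meets only finitely many of them.

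Let $r\ge0$. A finite set $Z\subset\mathbf P^2$ satisfies the *Cayley–Bacharach condition* $\mathrm{CB}(r)$ if, for each $p\in Z$, every form of degree $r$ that vanishes on $Z\setminus\{p\}$ also vanishes at $p$.

## 3. Faltings' theorem

The arithmetic input is the following.

**Theorem** (Faltings, [Fa2]). *Let $W$ be a closed subvariety of an abelian variety, both defined over $K$. Then $W(K)$ is covered by finitely many translates of abelian subvarieties (possibly of dimension zero), each contained in $W$.*

We use it once, in the next lemma.

**Lemma.** *Let $d\ge3$. Every infinite set of orbits of degree $e$ has an infinite subset in which the union of any two distinct members satisfies $\mathrm{CB}(d-3)$.*

**Proof.** Suppose that $D$ is a reduced effective divisor and that $|D|$ has no base points. For $p\in D$ we have $h^0(D-p)=h^0(D)-1$, so Riemann–Roch gives
$$h^0(\omega_C(-D+p))=h^0(\omega_C(-D)).$$
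Since $\omega_C\simeq\mathcal O_C(d-3)$, the set $D$ satisfies $\mathrm{CB}(d-3)$. It therefore suffices to arrange that $|X+Y|$ has no base points for any two distinct members $X$ and $Y$.

The base locus of the complete linear system of a Galois-invariant effective divisor is a union of orbits. In particular, an orbit that moves has no base points. If infinitely many of the given orbits move, we keep those and are done.

Otherwise we may assume that none of them moves. Their classes lie in $W_e(K)$, and subtracting one of these classes identifies $\mathrm{Pic}^e(C)$ with the Jacobian over $K$. By Faltings' theorem, infinitely many of the orbits have their classes in a single translate $A\subset W_e$ of an abelian subvariety. We keep those.

Let $X$, $Y$, $Z$ be three of them, all distinct. The class of $X+Y-Z$ is again in $A$, so it contains an effective divisor $E$. Then $Z+E$ is a member of $|X+Y|$ different from $X+Y$. If $|X+Y|$ had a base point, say in $X$, every point of $X$ would be a base point. We would get $|X+Y|=X+|Y|=\{X+Y\}$, a contradiction. ∎

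## 4. Finite sets of points in the plane

We need four elementary facts. Statements (4.2) and (4.3), with essentially these proofs, are in [BCD], §2. Results of the type (4.4) are known as well; see [LP], lemma 2.5.

Throughout this section, $Z$ is a finite set that satisfies $\mathrm{CB}(r)$.

**(4.1)** *If $\Gamma$ is a curve of degree $k\le r$, then $Z\setminus\Gamma$ satisfies $\mathrm{CB}(r-k)$.*

Indeed, multiply forms of degree $r-k$ by an equation of $\Gamma$.

**(4.2)** *If $Z$ is not empty, then $\#Z\ge r+2$.*

Otherwise, given $p\in Z$, we could cover $Z\setminus\{p\}$ by $r$ lines that miss $p$.

**(4.3)** *If $\#Z\le 2r+1$, then $Z$ lies on a line.*

We use induction on $r$, the case $r=0$ being trivial. Suppose that $Z$ is not collinear, and let $L$ be a line through two of its points. By (4.1) and induction, $Z\setminus L$ lies on a line $L'$. The sets $Z\setminus L$ and $Z\setminus L'$ are disjoint and non-empty, and both satisfy $\mathrm{CB}(r-1)$. By (4.2) each has at least $r+1$ points, which is too many.

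**(4.4)** *If $r\ge5$ and $\#Z\le 2r+4$, then $Z$ lies on a conic.*

We again use induction on $r$, and suppose that $Z$ lies on no conic.

Let $r=5$. The space of quadratic forms has dimension six, so $Z$ contains a set $S$ of six points lying on no conic. For each $p\in S$ there is a conic through $S\setminus\{p\}$, and it misses $p$. By $\mathrm{CB}(5)$, every cubic through $Z\setminus S$ therefore contains all of $Z$. As $Z\setminus S$ has at most $8$ points, two linearly independent cubic forms vanish on $Z$.

By (4.3) we have $\#Z\ge12>9$, so by Bézout's theorem these two forms have a common factor. Their greatest common divisor defines a curve $\Gamma$ of degree $1$ or $2$, and they have at most $4$ common zeros off $\Gamma$. But $Z\setminus\Gamma$ is not empty, so it has at least $5$ points by (4.1) and (4.2). This is a contradiction.

Let $r\ge6$, and let $L$ be a line through two points of $Z$. By (4.1) and induction, $Z\setminus L$ lies on a conic $Q$. The set $Z\setminus Q$ is non-empty and satisfies $\mathrm{CB}(r-2)$, so it has at least $r$ points by (4.2). The set $Z\setminus L$ is not collinear and satisfies $\mathrm{CB}(r-1)$, so it has at least $2r$ points by (4.3). These two sets are disjoint, so $\#Z\ge3r>2r+4$, a contradiction.

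## 5. Proof of the theorems

Both theorems come from one statement.

**Proposition 1.** *Assume that $d=7$ and $e\le5$, or that $d\ge8$ and $e\le d-1$. Let $\mathcal X$ be an infinite set of orbits of degree $e$. Then:*

(i) *infinitely many members of $\mathcal X$ are collinear sets;*

(ii) *$e\ge d-2$.*

**Proof.** By the lemma, we may assume that the union of any two distinct members of $\mathcal X$ satisfies $\mathrm{CB}(d-3)$.

Fix $X\in\mathcal X$. It lies on a conic $Q$. For $d=7$, this is because $X$ has at most five points. For $d\ge8$, apply (4.4) to the union of $X$ with another member, which has $2e\le2(d-3)+4$ points.

All but finitely many $Y\in\mathcal X$ miss $Q$. For these, $Y=(X\cup Y)\setminus Q$ satisfies $\mathrm{CB}(d-5)$ by (4.1). Our hypotheses give $e\le2(d-5)+1$, so $Y$ is collinear by (4.3). This proves (i).

Now take a member $Y$ that lies on a line $L$, and a member $Y'$ that misses $L$. Then $Y'=(Y\cup Y')\setminus L$ satisfies $\mathrm{CB}(d-4)$, and (4.2) gives $e\ge d-2$. ∎

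**Proof of theorems 1 and 2.** Let $d$ and $e$ be as in the proposition. By (ii), there are only finitely many orbits of degree less than $d-2$. By (i), there are only finitely many non-collinear orbits of degree $e$.

It remains to consider an orbit $X$ of degree $e=d-2$ or $d-1$ that lies on a line $L$. This line is unique, hence defined over $K$. Thus
$$L\cdot C=X+R,$$
where $R$ is a Galois-invariant effective divisor of degree $d-e$.

If $e=d-2$, then $R$ has degree $2$ and is a sum of orbits of degree at most $2<d-2$. So there are finitely many possibilities for $R$. Each one determines $L$, as a secant or a tangent, and therefore determines $X$. This proves theorem 1.

If $e=d-1$, then $R$ is a $K$-point of $C$. This proves theorem 2. ∎

**Remark.** The general form of Faltings' theorem is only a convenience. The special case used in [DK] is enough: $W(K)$ is finite if $W$ contains no translate of a non-zero abelian subvariety ([Fa1]).

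To see this, suppose that $W_e$ contains such a translate $A$, with $e$ minimal and in the range of proposition 1. Enlarge $K$ so that $C(K)$ is non-empty and $A$ is defined over $K$ with infinitely many $K$-points. Represent each point of $A(K)$ by an effective divisor defined over $K$. By [Fa1], $W_i(K)$ is finite for $i<e$, so all but finitely many of these divisors are orbits.

Their classes already lie in one translate, so the proofs of the lemma and the proposition apply to them without [Fa2]. Hence $e\ge d-2$, and infinitely many of them are collinear. The residual divisors $R$ then give infinitely many points of $W_{d-e}(K)$, which is impossible since $d-e<e$. So $A$ does not exist. By [Fa1], $W_e(K)$ is finite, and the covering needed in §3 is a covering by points.

## 6. Fermat curves

The Fermat curves $F_d$, with equation $x^d+y^d+z^d=0$, show that both bounds on $d$ are sharp. Recall that a curve of genus one over $\mathbf Q$ has infinitely many points over a suitable number field.

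- For $d=6$, squaring the coordinates gives a morphism $F_6\to F_3$ of degree $4$. As observed in [DK], the conclusion of theorem 1 fails whenever $F_3(K)$ is infinite.

- For $d=7$, the 1992 version of [DK] reduces theorem 2 to the non-existence of a morphism of degree $6$ from $F_7$ to an elliptic curve, and leaves the matter there. Such a morphism exists. It is implicit in Genocchi's treatment of Fermat's equation of exponent $7$ by symmetric functions (see [E]).

To construct it, let $\mathfrak S_3$ act on $F_7$ by permuting the coordinates. Each transposition fixes $8$ points; for $x\leftrightarrow y$ these are $(1:-1:0)$ and the seven points on the line $x=y$. Each $3$-cycle fixes the $2$ points $(1:\zeta:\zeta^2)$, where $\zeta$ is a primitive cube root of unity. Since
$$3\cdot8+2\cdot2=28=2g(F_7)-2,$$
the quotient $E=F_7/\mathfrak S_3$ has genus one by Riemann–Hurwitz.

Choose $K$ with $E(K)$ infinite. The fibers over $E(K)$ consist of points of degree at most $6$. By theorem 1, all but finitely many of these fibers are Galois orbits of degree $6$. A line defined over $K$ that meets such a fiber contains it, and so is invariant under $\mathfrak S_3$. The only invariant line is $x+y+z=0$. Thus infinitely many points of degree $6$ on $F_7$ lie on no line defined over $K$, and the conclusion of theorem 2 fails.
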